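\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,boxed]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oish}{\widetilde{O}}
\newcommand{\dist}{\mathtt{dist}}
\newcommand{\first}{\mathtt{first}}
\newcommand{\Search}{\mathtt{Search}}
\newcommand{\Q}{\mathcal{Q}}

\title{A Simpler Communication Protocol for Shortcut Set Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bodwin and Samborska recently proved that two players who share the edges of an $n$-node directed graph can agree on a shortcut set of diameter $D\le n^{1/3}$ and size $\Oish(n^2/D^3)$, the Kogan--Parter bound, using $\Oish(n^2/D^2)$ bits. Their proof builds a path cover with a dynamic data structure. It also needs a reduction to graphs with no long paths, and a second shortcut construction to undo that reduction.

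We give a short, self-contained proof of the same theorem. The idea is to retire a node once it lies on about $D$ cover paths. This bounds the total length of the cover, which can then be found by depth-first search. It does no harm to the shortcut set, because the Kogan--Parter construction samples cover paths at rate about $(\log n)/D$ and so hits every retired node.
\end{abstract}

\section{Introduction}

This paper is about \emph{shortcut sets}, which lower the diameter of a directed graph without changing its reachability relation.

\begin{definition}[Shortcut Sets \cite{Thorup92}]
Let $G^*$ denote the transitive closure of a directed graph $G$. A set $H\subseteq E(G^*)$ is a \emph{$D$-diameter reducing shortcut set} if $\dist_{G\cup H}(s,t)\le D$ whenever $s$ reaches $t$ in $G$.
\end{definition}

Parallel and distributed graph searches run faster on graphs of small diameter, so shortcut sets are a standard preprocessing tool for reachability \cite{UY91,Fineman18,JLS19}. For an $n$-node graph, sampling nodes gives a shortcut set of size $\Oish(n^2/D^2)$ \cite{UY91}. Kogan and Parter saved another factor of $D$ by sampling paths as well.

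\begin{theorem}[\cite{KP22a}]
For $1\le D\le n^{1/3}$, every $n$-node directed graph has a $D$-diameter reducing shortcut set with $\Oish(n^2/D^3)$ edges.
\end{theorem}

Their construction sees the whole graph. Bodwin and Samborska \cite{BS26} asked how much communication it takes when the edges are divided between two players, and showed that $\Oish(n^2/D^2)$ bits suffice.

\subsection{Our Results}

We give a simpler proof of their main theorem, stated here with explicit logarithmic factors.

\begin{theorem}[Main Result; {\cite[Theorem 3]{BS26}}]\label{thm:main}
Fix a constant $\gamma\ge1$. Suppose Alice holds $E_A$ and Bob holds $E_B$, where $G=(V,E_A\cup E_B)$ is a directed graph on $n$ nodes, and let $1\le D\le n^{1/3}$ be an integer. There is a randomized protocol that always uses
\[
O\!\left(\frac{n^2\log^2 n}{D^2}\right)\text{ bits, and always gives both players the same set $H$ of }\ O\!\left(\frac{n^2\log^2 n}{D^3}\right)\text{ edges.}
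\]
With probability at least $1-n^{-\gamma}$, the set $H$ is a $D$-diameter reducing shortcut set for $G$.
\end{theorem}

The whole proof is in Sections~\ref{sec:prelim} and~\ref{sec:ub}. This includes the diameter analysis, which \cite{BS26} cites from \cite{KP22a}. The only result it takes from elsewhere is the textbook algorithm for strongly connected components.

Bodwin and Samborska also prove a lower bound. Appendix~\ref{app:lb} recovers it by applying their reduction to an explicit graph, which avoids their appeal to bridge girth. That appendix uses only known ideas and is independent of the rest of the paper.

\subsection{Other Related Work}

We know of no proof of Theorem~\ref{thm:main} other than the one in \cite{BS26}. In the centralized model, the Kogan--Parter tradeoff has also been obtained through min-cost flow \cite{KP22b}, by a greedy rule based on all-pairs distances \cite{BBBDFN25}, and by greedy set cover \cite{BDHNR26}. In the two-party model, cutting planes give near-linear protocols for bipartite matching and related flow and path problems \cite{BBEMN22,CJSY26}. We need neither flows nor cutting planes.

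\section{Technical Overview}

We ignore constants and logarithmic factors in this section, and we assume that $G$ is acyclic.

\subsection{The Previous Approach}

The Kogan--Parter construction starts from a \emph{path cover}: at most $n/D$ disjoint paths in $G^*$ that leave at most $D$ nodes uncovered on any path of $G$. It shortcuts each cover path, samples a $1/D$ fraction of the cover paths and of the nodes, and joins each sampled node to each sampled path that it reaches. Bodwin and Samborska showed that the last step costs $n$ bits per sampled path, or $n^2/D^2$ in total. The difficulty is the cover.

The usual greedy method, as in \cite{FRS03}, repeatedly takes a path with many uncovered nodes; here $D$ of them suffice. To find such paths, \cite{BS26} maintains at each node the largest number of uncovered nodes on a path starting there, capped at $D$. These labels only decrease, so they change at most $nD$ times. But a path with $D$ uncovered nodes may also pass through very many covered ones, and the players pay for each of them while tracing it. The resulting bound for $n/D$ paths is only $n^2/D$.

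For this reason, \cite[Appendices B.2 and B.3]{BS26} first reduces to a graph whose paths have at most $n/D$ nodes. The reduction finds long paths with a second labeling protocol, deletes them, and inserts auxiliary edges to restore reachability. To return to $G$, it expands those edges recursively and runs a second sampling construction with its own diameter analysis.

\subsection{Key Ideas for a Simpler Proof}

We let cover paths overlap, but allow each node on at most $D$ of them. Their total length is then at most $nD$ in any DAG, so the reduction is not needed.

The result need not be a path cover, since a path through a retired node may keep many uncovered nodes. However, the Kogan--Parter analysis uses the covering property only for paths that meet fewer than $D$ cover paths, as all other paths are hit by the sample. A path through a retired node meets $D$ cover paths at that node alone. So retired nodes do not even add a case to the analysis.

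We also do not need exact labels. A depth-first search looks for a path from $v$ with $k$ uncovered nodes, and remembers the pairs $(v,k)$ for which it has failed. This one procedure replaces the initialization, update and path-finding protocols of \cite[Section 4.3]{BS26}.

\paragraph{Sources of the ingredients.}
Our contribution is the weaker cover and the observation that it suffices. The sampling scheme and the outline of its analysis are from \cite{KP22a}. The failed pairs are a lazy form of the labels of \cite{BS26}, and we count them as that paper counts label changes. Keeping dead ends from one search to the next is the blocking-flow technique of Dinic \cite{Dinic70}. Setting aside nodes that lie on too many stored paths is a familiar device in dynamic shortest paths \cite{PW20}. Lemma~\ref{lem:first} is one direction of the \texttt{PathBFS} protocol of \cite{BS26}; see also \cite[Lemma 3.1]{KP22b}. Finally, Lemma~\ref{lem:dfs} is a known observation (see \cite{CJSY26}), which we use in place of the contraction protocol in \cite[Appendix B.1]{BS26}.

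\section{Preliminaries}\label{sec:prelim}

We work in Yao's two-party model \cite{Yao79} with shared randomness. The sets $E_A$ and $E_B$ may overlap. Information is \emph{public} if both players know it, and arbitrary choices among public objects follow a fixed rule. To \emph{poll} for an edge satisfying a public condition, each player names one such edge from their own set or reports that they have none. If both name an edge, they use Alice's. A poll costs $O(\log n)$ bits.

A single node counts as a path, so every node reaches itself. Two paths \emph{meet} if they share a node. For a set of paths $\Q$, we write $V(\Q)$ for the set of nodes on them. A \emph{chain} is a sequence of distinct nodes, each of which reaches the next. We use two standard facts.

\begin{lemma}[see \cite{Ras10}]\label{lem:twohop}
A chain $C$ with $k$ nodes determines a set $S(C)\subseteq E(G^*)$ of $O(k\log n)$ edges in which each node of $C$ reaches each later node in at most two hops.
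\end{lemma}

\begin{proof}
Add edges to the middle node from all earlier nodes, and from the middle node to all later nodes. Then recurse on the two sides.
\end{proof}

\begin{lemma}[see \cite{CJSY26}]\label{lem:dfs}
With $O(n\log n)$ bits, the players can run a depth-first search of $G$ or of its reverse, starting a new tree at each still-unvisited node of a public list in turn. They can find the strongly connected components of $G$ within the same bound.
\end{lemma}

\begin{proof}
In each step, poll for an edge from the current node to an unvisited node. Every poll either visits a node or finishes one, so there are at most $2n$ polls. For the components, use the Kosaraju--Sharir algorithm \cite{Sharir81}: search all of $G$, then search its reverse with the nodes listed by decreasing finishing time. The trees of the second search are the strongly connected components.
\end{proof}

\section{Shortcut Set Upper Bound: $D\le n^{1/3}$}\label{sec:ub}

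Except in the proof of Theorem~\ref{thm:main}, we assume that $G$ is an $n$-node DAG with $n\ge2$. We fix an integer $1\le h\le n^{1/3}$, which will be a constant fraction of $D$. The protocol relies on two subproblems.

\begin{definition}[\textsc{WeakCover}]\label{def:cover}
The players must agree on a set $\Q$ of at most $n/h$ paths of $G$, not necessarily disjoint, with this property: every path of $G$ that meets fewer than $h$ paths of $\Q$ has fewer than $h$ nodes outside $V(\Q)$.
\end{definition}

\begin{definition}[\textsc{FirstReach}]
Given a public chain $C$, the players must learn, for every node $v$, the first node $\first(v,C)$ of $C$ that $v$ reaches, or that there is no such node.
\end{definition}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Shortcut set for a DAG}\label{alg:main}
$\Q\gets$ a solution to \textsc{WeakCover}\;
$p\gets\min\{1,\ (\gamma+4)\ln n/h\}$\;
Sample uniform subsets $\Q'\subseteq\Q$ of size $\lceil p|\Q|\rceil$ and $V'\subseteq V$ of size $\lceil pn\rceil$\;
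Assign each node of $V(\Q)$ to one path of $\Q$ containing it, using a path of $\Q'$ if possible\;
For $q\in\Q$, let $C_q$ be the chain of nodes assigned to $q$, in their order along $q$\;
$H\gets\bigcup_{q\in\Q}S(C_q)$\;
\ForEach{$q\in\Q'$}{
  Solve \textsc{FirstReach} for $C_q$\;
  For each $v\in V'$ such that $\first(v,C_q)$ exists and is not $v$, add $(v,\first(v,C_q))$ to $H$\;
}
\Return{$H$}\;
\end{algorithm}

\begin{lemma}\label{lem:correct}
With probability at least $1-n^{-\gamma}$, Algorithm~\ref{alg:main} returns a $(5h-1)$-diameter reducing shortcut set.
\end{lemma}

\begin{proof}
By construction $H\subseteq E(G^*)$. All distances below are in $G\cup H$. Call a path of $G$ \emph{light} if it meets fewer than $h$ paths of $\Q$.

\emph{The endpoints of a light path $\sigma$ are at distance at most $4(h-1)$.}
Walk along $\sigma$. On arriving at a node of a chain $C_q$, jump in at most two hops to the last node of $\sigma$ in $C_q$, and then take the next edge of $\sigma$, if any. The jump is available in $S(C_q)$, because in a DAG the path and the chain order their common nodes in the same way. The walk spends at most three hops on each chain that $\sigma$ meets, and at most one on each node outside $V(\Q)$. There are at most $h-1$ such chains, and at most $h-1$ such nodes by Definition~\ref{def:cover}.

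\emph{The samples.}
Before sampling, fix a path $\pi_{st}$ in $G$ for each reachable pair $(s,t)$. A uniform sample containing at least a $p$ fraction of a set misses $h$ given elements with probability at most $(1-p)^h\le n^{-\gamma-4}$. We take a union bound over at most $n^2$ fixed paths and their at most $n^3$ suffixes. With probability at least $1-n^{-\gamma}$, the following hold for all reachable pairs:
\begin{enumerate}
\item[(a)] if $\pi_{st}$ has at least $h$ nodes, then one of its first $h$ nodes is in $V'$;
\item[(b)] every suffix of $\pi_{st}$ that meets no path of $\Q'$ is light.
\end{enumerate}

\emph{The route from $s$ to $t$.}
If $\pi_{st}$ has fewer than $h$ nodes, we are done. Otherwise let $v\in V'$ be the node from (a), so that $\dist(s,v)\le h-1$. Let $x$ be the last node of $\pi_{st}$, at or after $v$, that lies in $V(\Q')$. If there is none, let $x=v$.

If $x\ne v$, then the assignment rule puts $x$ in $C_q$ for some $q\in\Q'$. Since $v$ reaches $x$, the node $\first(v,C_q)$ is at or before $x$ on $C_q$. Hence $\dist(v,x)\le1+2$. If $x\neq t$, then the suffix that starts just after $x$ is light by (b), so $\dist(x,t)\le1+4(h-1)$. Altogether,
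\[
\dist(s,t)\le(h-1)+3+1+4(h-1)=5h-1.\qedhere
\]
\end{proof}

Algorithm~\ref{alg:main} communicates only to solve the two subproblems. Their costs are given by the next two lemmas, which we prove in Sections~\ref{sec:first} and~\ref{sec:cover}.

\begin{lemma}\label{lem:first}
\textsc{FirstReach} has a deterministic protocol using $O(n\log n)$ bits.
\end{lemma}

\begin{lemma}\label{lem:cover}
\textsc{WeakCover} has a deterministic protocol using $O(nh\log n)$ bits.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemmas~\ref{lem:first} and~\ref{lem:cover}]
Let $G$ be any directed graph. If $D<15$, both budgets are at least of order $n^2$, so the players reveal all of $G$ and return its transitive closure. Otherwise let $h=\lfloor D/15\rfloor$.

The players find the strongly connected components by Lemma~\ref{lem:dfs} and pick a representative in each. Write $\bar v$ for the representative of the component of $v$. Each player replaces every edge $(u,v)$ by $(\bar u,\bar v)$ and discards loops. This gives a DAG $\bar G\subseteq G^*$ on $V$, on which they run Algorithm~\ref{alg:main}. They return its output together with the edges $(v,\bar v)$ and $(\bar v,v)$ for all $v\ne\bar v$.

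All returned edges lie in $G^*$. An edge of $\bar G$ can be simulated in at most three hops, as $\bar u\to u\to v\to\bar v$. If $s$ reaches $t$ in $G$, then $\bar s$ reaches $\bar t$ in $\bar G$. So by Lemma~\ref{lem:correct}, with probability at least $1-n^{-\gamma}$, every reachable pair is at distance at most $1+3(5h-1)+1\le D$.

For every outcome of the sampling, $|\Q'|=O(n\log n/D^2)$ and $|V'|=O(n\log n/D)$. The chains $C_q$ are disjoint, so the number of edges returned is at most
\[
2n+O(n\log n)+|V'|\cdot|\Q'|=O(n^2\log^2n/D^3).
\]
The number of bits sent is at most
\[
O(n\log n)+O(nh\log n)+|\Q'|\cdot O(n\log n)=O(n^2\log^2n/D^2).
\]
Both estimates use $D^3\le n$.
\end{proof}

\subsection{Implementation of FirstReach}\label{sec:first}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Let $C=(x_1,\dots,x_k)$. Search the reverse of $G$ as in Lemma~\ref{lem:dfs}, with the list $x_1,\dots,x_k$. Once $x_i$ has been processed, the visited nodes are exactly those that reach one of $x_1,\dots,x_i$ in $G$. So $\first(v,C)$ is the root of the tree containing $v$, and it does not exist if $v$ is never visited.
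\end{proof}

\subsection{Implementation of WeakCover}\label{sec:cover}

The players build $\Q$ one path at a time. A node is \emph{fresh} if it lies on no path of the current $\Q$, and \emph{full} if it lies on $h$ of them. Each pair $(v,k)\in V\times\{1,\dots,h\}$ is either \emph{live} or \emph{dead}. All of this information is public. In Algorithm~\ref{alg:cover}, the call $\Search(v,k)$ looks for a path from $v$ with $k$ fresh nodes and no full node.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwProg{Proc}{procedure}{}{}
\caption{\textsc{WeakCover}}\label{alg:cover}
$\Q\gets\emptyset$; all pairs are live\;
\While{some pair $(v,h)$ is live}{
  \If{$\Search(v,h)$ returns a path $q$}{
    Add $q$ to $\Q$\;
    Kill the pairs $(u,1),\dots,(u,h)$ for every full node $u$\;
  }
}
\Return{$\Q$}\;
\BlankLine
\Proc{$\Search(v,k)$}{
  $k'\gets k-1$ if $v$ is fresh, and $k'\gets k$ otherwise\;
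  \lIf{$k'=0$}{\Return{the path $(v)$}}
  \While{a poll finds an edge $(v,u)$ with $(u,k')$ live}{
    \lIf{$\Search(u,k')$ returns a path $\pi$}{\Return{$v$ followed by $\pi$}}
  }
  Kill $(v,k)$ and \Return{failure}\;
}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
\emph{Size.}
Since $G$ is acyclic, the nodes on the recursion stack are distinct. Calls are made only on live pairs, so none of these nodes is full. A path added to $\Q$ therefore has $h$ fresh nodes and no full node. It follows that $|\Q|\le n/h$, and that each node lies on at most $h$ paths of $\Q$.

\emph{Communication.}
A failed call kills a live pair, so at most $nh$ calls fail. When a call succeeds, so do all calls on the stack, and their nodes form the next path of $\Q$. Each node is thus the argument of at most $h$ successful calls, so at most $nh$ calls succeed. Every poll either starts a call or makes one fail. Hence the protocol halts after at most $3nh$ polls, which cost $O(nh\log n)$ bits.

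\emph{Covering.}
We claim that at all times,
\begin{quote}
if $(v,k)$ is dead, then every path from $v$ has a full node or has fewer than $k$ fresh nodes.
\end{quote}
Once this holds for a pair it continues to hold, because full nodes stay full and no node becomes fresh again. It clearly holds for a pair killed because its node is full. Suppose instead that $\Search$ kills $(v,k)$, and let $\sigma$ be a path from $v$. If $\sigma=(v)$, then it has $k-k'<k$ fresh nodes. Otherwise let $u$ be its second node. The last poll shows that $(u,k')$ is already dead. By induction, the part of $\sigma$ from $u$ onward has a full node or has fewer than $k'$ fresh nodes, which proves the claim for $\sigma$.

At the end, every pair $(v,h)$ is dead. A path that meets fewer than $h$ paths of $\Q$ has no full node. By the claim, it has fewer than $h$ nodes outside $V(\Q)$.
\end{proof}

\appendix

\section{Lower Bound}\label{app:lb}

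The reduction below is that of Bodwin and Samborska, who take their hard graph from the bridge girth bounds of \cite{BHT23}. We write the graph down directly. It is the layered lattice construction of \cite{Hesse03,HP18}, with direction vectors on a paraboloid.

We use the set disjointness bound \cite{KS92,Raz92}. It says that for each $0\le\rho<1/2$ there is $a>0$ with the following property. If Alice holds $X\subseteq\{1,\dots,m\}$ and Bob holds $Y\subseteq\{1,\dots,m\}$, then any shared-randomness protocol in which Bob decides whether $X\cap Y=\emptyset$ with error at most $\rho$ uses at least $am$ bits in the worst case.

\begin{theorem}[{\cite[Theorem 4]{BS26}}]
For each integer $c\ge1$ and each $0\le\rho<1/2$, there is $\delta>0$ for which the following holds for all integers $1\le D\le\delta n$. Agreeing on a $D$-diameter reducing shortcut set of any size, with error at most $\rho$ on every $n$-node input, takes $\Omega(n^{2c/(c+1)}/D^{c-1})$ bits in the worst case.
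\end{theorem}

\begin{proof}
Let $L=\lceil2/a\rceil D$ and $\delta=1/(2\lceil2/a\rceil)$, so that $L+1\le n$. Hidden constants may depend on $c$ and $\rho$.

\emph{The graph.}
We build a DAG $F$ with at most $n$ nodes and $m=\Omega(n^{2c/(c+1)}/D^{c-1})$ edges. Its edges are partitioned into \emph{lines}, which are paths of $L$ edges, and each line is the only path in $F$ between its endpoints. Let $r=\lfloor(n/c)^{1/(c+1)}/(2L)\rfloor$. If $r=0$, then $n^{2c/(c+1)}/D^{c-1}=O(n)$, and $\lfloor n/(L+1)\rfloor$ node-disjoint lines suffice. Otherwise, for each
\[
b\in\{0,\dots,Lr-1\}^{c-1}\times\{0,\dots,cLr^2-1\}
\quad\text{and}\quad
z\in\{0,\dots,r-1\}^{c-1},
\]
take the line with nodes $\bigl(i,\ b+i\cdot(z,\|z\|^2)\bigr)$ for $i=0,\dots,L$. These lines use at most $(L+1)(2Lr)^{c-1}\cdot2cLr^2\le c(2Lr)^{c+1}\le n$ nodes. An edge determines $z$ and $b$, so the lines are edge-disjoint and $m=c(Lr)^{c+1}r^{c-1}$. This is large enough because $Lr=\Theta(n^{1/(c+1)})$. Finally, consider a path with steps $(z_i,\|z_i\|^2)$ between the endpoints of the line for $(b,z)$. It has $L$ steps, with $\sum z_i=Lz$ and $\sum\|z_i\|^2=L\|z\|^2$. Hence $\sum\|z_i-z\|^2=0$, and the path is the line itself.

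\emph{The reduction.}
Pad $F$ to $n$ nodes. Given $X,Y\subseteq E(F)$, let $E_A=E(F)\setminus X$ and $E_B=E(F)\setminus Y$, so that $G$ is $F$ with $X\cap Y$ removed. The players run the shortcut set protocol and obtain $H$. Call an edge $e$ \emph{spanned} if some $(u,v)\in H$ has both endpoints on the line of $e$, with $e$ between them. When the protocol succeeds, uniqueness of the lines has two consequences. First, every spanned edge is in $G$, since it lies on the only path of $F$ from $u$ to $v$. Second, if $G=F$, then each line has at most $D$ unspanned edges, since a route of at most $D$ hops between its endpoints expands to the line itself.

Alice now sends one bit for each unspanned edge, saying whether it is in $X$. She pads or truncates this message to exactly $mD/L\le am/2$ bits. Bob answers ``disjoint'' exactly when there are at most $mD/L$ unspanned edges and none of them is in $X\cap Y$. His answer is correct whenever the shortcut set protocol succeeds. That protocol therefore uses at least $am/2$ bits.
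\end{proof}

\end{document}
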